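\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\Sph{{\mathbb S}}

\title[Conformal spectrum and bounded potentials]{Conformal spectrum and bounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nadirashvili and Sire on the first eigenvalue of the Laplace--Beltrami operator in a conformal class of a closed surface: if the supremum at unit area exceeds $8\pi$, it is attained by a metric which is smooth apart from finitely many conical points, and some first eigenfunctions of this metric form a harmonic map into a sphere. We maximize among potentials bounded by a constant $N$ and show, by the maximum principle, that this bound is not reached when $N$ is large. The truncated problem then already solves the original one, and no limit of metrics or of maps has to be taken.
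\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed connected smooth Riemannian surface, orientable or not. Write $A_g(M)$ for its area and $\lambda_1(g)$ for the first positive eigenvalue of $-\Delta_g$. We are concerned with metrics for which the scale invariant product $\lambda_1(g)A_g(M)$ is as large as possible.

Hersch \cite{Her} showed that on the sphere the largest value is $8\pi$, and Yang and Yau \cite{YY} bounded the product in terms of the genus on orientable surfaces. The maximum is $12\pi$ on the projective plane (Li and Yau \cite{LY}) and $8\pi^2/\sqrt3$ on the torus (Nadirashvili \cite{N}). It was also found in \cite{N} that maximal metrics come from minimal immersions into spheres by first eigenfunctions.

If the metric is only allowed to vary in a conformal class, one obtains the first conformal eigenvalue
$$\tilde\Lambda(M,[g])=\sup_{g'\in[g]}\lambda_1(g')A_{g'}(M),$$
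and harmonic maps take the place of minimal immersions \cite{EI}. Colbois and El Soufi \cite{CE} proved that $\tilde\Lambda(M,[g])\geq8\pi$. The theorem of Nadirashvili and Sire \cite{NS} asserts that, when this inequality is strict, the supremum is attained by a metric with at most finitely many conical singularities. Petrides \cite{P} gave another proof, and showed that the inequality is strict unless $M$ is a sphere.

Several proofs are now available. In \cite{NS} one maximizes among densities bounded by $N$ and lets $N\to\infty$. This scheme was developed by Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP} and shortened by Vinokurov \cite{V1}. These two papers use bounds on the multiplicity of eigenvalues, prove local strong convergence in $H^1$ of maps made of eigenfunctions, and apply H\'elein's regularity theorem \cite{Hel} to the limit. Petrides \cite{P} regularizes with the heat kernel, and Karpukhin and Stern \cite{KS} use a min-max construction for the Ginzburg--Landau energy.

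The shortest proof known to us is in the recent preprint of Vinokurov \cite{V2}. It starts from a maximizing Radon measure, as in the work of Kokarev \cite{Ko}. A formula for the Clarke subdifferential of an eigenvalue, valid at the edge of the essential spectrum, produces a harmonic map of class $H^1$ into the unit sphere of $\ell^2$. The regularity theory of such maps then gives smoothness and a finite-dimensional target. See also Ambrosio and Siclari \cite{AS} for the regularity of stationary measures. Many of these works treat higher eigenvalues or higher dimensions as well, which we do not.

The purpose of this paper is to show that, in the original scheme of \cite{NS}, the passage to the limit can be left out. We prove that for large $N$ a maximizer among potentials bounded by $N$ is in fact bounded by $N/4$. Hence the truncated maximum eventually does not depend on $N$, and it equals the full supremum. The maximizing potential is bounded, and its eigenfunctions are of class $C^{1,\alpha}$, from the outset. We need no multiplicity bound, no spectral theory of measures, no nonsmooth calculus and no regularity theorem for weakly harmonic maps. The elliptic theory that we use is linear and classical.

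The truncated problem is taken from \cite{NS}, in a Schr\"odinger form close to that of \cite{GNS,KNPP}. The absence of concentration above the level $8\pi$ is known \cite{N,Gi,Ko} and rests on Hersch's test functions. The separation argument for the Euler--Lagrange condition goes back to \cite{N}, and versions for the truncated problem are in \cite{NS,KNPP,V1}. We prove all of this again in the form we need. The steps that we have not found in earlier work are Lemma \ref{gradient} and Proposition \ref{inactive}, and their use in Section \ref{proofs} to remove the limit. The way a gradient bound keeps $|u|$ away from zero in Proposition \ref{inactive} is borrowed from Ginzburg--Landau theory \cite{BBH}.

\section{Notations and results}

Gradients, integrals, the distance $d$, the balls $B(x,r)$ and the operator $\Delta=\operatorname{div}\nabla$ all refer to $g$. For a map $u=(u_1,\dots,u_\ell)$ we put $|u|^2=\sum u_i^2$ and $|\nabla u|^2=\sum|\nabla u_i|^2$. The letter $C$ denotes constants depending only on $(M,g)$.

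The Dirichlet integral is conformally invariant, so for a nonzero density $\mu\geq0$ in $L^1(M)$ the first eigenvalue of $\mu g$ is
$$\lambda_1(\mu g)=\inf\left\{\frac{\int_M|\nabla f|^2}{\int_M\mu f^2}\ :\ f\in C^\infty(M),\ \int_M\mu f=0,\ \int_M\mu f^2>0\right\}.$$
As in \cite{NS}, we let $[g]$ be the set of all $\mu g$ with $\mu\in L^1(M)$, $\mu>0$ a.e.\ and $\int_M\mu=1$, and we set $\tilde\Lambda(M,[g])=\sup_{g'\in[g]}\lambda_1(g')$. Other usual conventions give the same number, see Remark \ref{conventions}.

The following two statements are the main results of \cite{NS}.

\begin{theorem}\label{main1}
Suppose that $\tilde\Lambda(M,[g])>8\pi$. Then $[g]$ contains a metric $\overline g=\mu g$ with
$$\lambda_1(\overline g)=\tilde\Lambda(M,[g]),$$
where $\mu\in C^\infty(M)$ vanishes at only finitely many points. These points are conical: in a conformal coordinate $z$ centered at one of them, $\overline g=|z|^{2m}\rho\,|dz|^2$ with $m$ a positive integer and $\rho$ smooth and positive.
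\end{theorem}

\begin{theorem}\label{main2}
Under the same assumption, the metric $\overline g$ has first eigenfunctions $u_1,\dots,u_\ell$ such that $u=(u_1,\dots,u_\ell)$ is a smooth harmonic map from $M$ to $\Sph^{\ell-1}$. Moreover $|\nabla u|^2=\lambda_1(\overline g)\,\mu$.
\end{theorem}

It is convenient to normalize the eigenvalue instead of the area. Call a potential $V\in L^1(M)$, $V\geq0$, \emph{admissible} if
\begin{equation}\label{adm}
\min_{c\in\RR}\int_MV(f-c)^2\leq\int_M|\nabla f|^2\qquad\text{for all }f\in C^\infty(M).
\end{equation}
By approximation, \eqref{adm} then holds for Lipschitz $f$, and for all $f\in H^1(M)$ if $V$ is bounded. The minimum is attained when $\int_MV(f-c)=0$. Thus a nonzero $V$ is admissible if and only if $\lambda_1(Vg)\geq1$. For $N>0$ define
\begin{align*}
\Lambda&=\sup\Big\{\int_MV\ :\ V\text{ admissible}\Big\},\\
\Lambda_N&=\sup\Big\{\int_MV\ :\ V\text{ admissible},\ V\leq N\Big\}.
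\end{align*}
Small constants are admissible, so $\Lambda_N>0$. If $\mu g\in[g]$, then $\lambda_1(\mu g)\mu$ is admissible. Hence, under the assumption of the theorems, which is in force from now on,
\begin{equation}\label{gap}
\Lambda\geq\tilde\Lambda(M,[g])>8\pi.
\end{equation}

Besides conformal coordinates, the maximum principle and linear elliptic regularity \cite{GT}, we use two classical facts.

\smallskip
\noindent\emph{Green's function} \cite[Theorem 4.13]{Au}. There is a kernel $G$, smooth off the diagonal, with $|\nabla_xG(x,y)|\leq C/d(x,y)$ and
\begin{equation}\label{green}
\nabla f(x)=-\int_M\nabla_xG(x,y)\,\Delta f(y)\,dA_g(y)
\end{equation}
for smooth $f$, hence by density for $f\in W^{2,p}(M)$, $p>2$.

\smallskip
\noindent\emph{Hersch's lemma} \cite{Her}. For every finite positive measure $\nu$ without atoms on $\Sph^2\subset\RR^3$ there is a conformal diffeomorphism $T$ of $\Sph^2$ with $\int T\,d\nu=0$. Its proof is recalled in the Appendix.

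\smallskip
The proof of the theorems has three steps.
\begin{enumerate}
\item For large $N$, a maximizer $V_N$ for $\Lambda_N$ has uniformly small mass on small balls.
\item There is a solution of $-\Delta u=V_Nu$ with values in the closed unit ball such that $V_N=N$ wherever $|u|<1$. By the first step, $|\nabla u|^2=o(N)$.
\item The maximum principle forces $|u|\equiv1$. Then $V_N=|\nabla u|^2\leq N/4$, and so $\Lambda_N=\Lambda$.
\end{enumerate}

\section{Construction of extremal potentials and estimates}

\begin{lemma}\label{exist}
For each $N>0$ there is an admissible $V_N\leq N$ with $\int_MV_N=\Lambda_N$. Moreover $\Lambda_N$ is nondecreasing and tends to $\Lambda$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Condition \eqref{adm} is equivalent to
$$\int_MV\int_MVf^2-\Big(\int_MVf\Big)^2\leq\int_MV\int_M|\nabla f|^2\qquad\text{for all }f\in C^\infty(M).$$
So the admissible potentials $V\leq N$ form a weak-$*$ compact subset of $L^\infty(M)$, on which $\int_MV$ attains its maximum. If $V$ is admissible, so is $\min(V,N)$, and the limit follows by monotone convergence.
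\end{proof}

We fix one such $V_N$ for each $N$.

\subsection{Measure estimates}

\begin{lemma}\label{local}
Given $\delta>0$, every point $p\in M$ has open neighborhoods $U'\subset U$ such that, for all admissible $V$,
$$\int_UV\leq8\pi+\delta\qquad\text{and}\qquad\min\Big(\int_{U'}V,\ \int_{M\setminus U}V\Big)\leq4\delta.$$
\end{lemma}

\begin{proof}
Let $z$ be a conformal coordinate from a neighborhood $D$ of $p$ onto the unit disk, with $z(p)=0$. For $0<s<1$ let $\chi_s$ be the Lipschitz function on $M$ equal to $1$ on $\{|z|\leq s^2\}$, to $\log(|z|/s)/\log s$ on $\{s^2\leq|z|\leq s\}$, and to $0$ elsewhere. Its Dirichlet integral is $2\pi/|\log s|$. Fix $s$ so that this is at most $\delta$, and put $U=\{|z|<s^2\}$ and $U'=\{|z|<s^4\}$.

The function $\chi_{s^2}$ equals $1$ on $U'$ and $0$ outside $U$. Since $\max(|c|,|1-c|)\geq1/2$ for every $c$, the second inequality follows from \eqref{adm} with $f=\chi_{s^2}$.

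For the first one, identify $D$ with a subset of $\Sph^2$ by stereographic projection. Hersch's lemma, applied to the measure $\chi_sV\,dA_g$, gives an injective conformal map $F:D\to\Sph^2$ with $\int_MV\chi_sF=0$. The energy $\int_D|\nabla F|^2$ is twice the area of $F(D)$, hence at most $8\pi$. Apply \eqref{adm} to the three components of $\chi_sF$ and add. Since $|F|=1$, the cross term in the gradient vanishes, and
$$\int_UV\leq\int_MV|\chi_sF|^2\leq\int_D\big(\chi_s^2|\nabla F|^2+|\nabla\chi_s|^2\big)\leq8\pi+\delta.$$
\end{proof}

\begin{pro}\label{small}
We have $\Lambda<\infty$. For every $\varepsilon>0$ there is $r>0$ such that, for all sufficiently large $N$,
$$\int_{B(x,r)}V_N\leq\varepsilon\qquad\text{for all }x\in M.$$
\end{pro}

\begin{proof}
By \eqref{gap} we can choose $\delta\in(0,\varepsilon/4]$ with $8\pi+5\delta<\Lambda$. Cover $M$ by finitely many of the sets $U'$ of Lemma \ref{local}, and choose $r$ so that every ball of radius $r$ lies in one of them. Summing the first inequality of that lemma over the cover gives $\Lambda<\infty$. For large $N$ we have $\int_MV_N>8\pi+5\delta$. The first inequality then gives $\int_{M\setminus U}V_N>4\delta$, so the second gives $\int_{U'}V_N\leq4\delta\leq\varepsilon$.
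\end{proof}

\subsection{Control of the eigenfunctions}

Since $V_N$ is bounded, the solutions $e\in H^1(M)$ of $-\Delta e=V_Ne$ form a finite-dimensional space $E$. They belong to $W^{2,p}(M)$ for all $p<\infty$, hence to $C^{1,\alpha}(M)$ for all $\alpha<1$.

\begin{lemma}\label{euler}
For each $N>0$ there is a map $u^N:M\to\RR^\ell$, with $\ell$ depending on $N$, such that
$$-\Delta u^N=V_Nu^N,\qquad|u^N|\leq1,\qquad V_N=N\ \text{ a.e. on }\{|u^N|<1\}.$$
\end{lemma}

\begin{proof}
Write $V=V_N$ and $K=\{h\in L^\infty(M):0\leq V+h\leq N\}$.

\smallskip
\emph{Step 1. No $h\in K$ satisfies both $\int_Mh>0$ and $\int_Mhe^2<0$ for all $e\in E\setminus\{0\}$.}

Suppose that $h$ does. Set $Q(f)=\int_M(|\nabla f|^2-Vf^2)$ and $H=\{f\in H^1(M):\int_MVf=0\}$. By \eqref{adm}, $Q\geq0$ on $H$. For $0<t\leq1$ the potential $V+th$ takes values in $[0,N]$ and has integral larger than $\Lambda_N$. So it violates \eqref{adm} for some function $f_t$. After adding a constant and rescaling, we may assume that $f_t\in H$ and $\int_Mf_t^2=1$. Then
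$$0\leq Q(f_t)<t\int_Mhf_t^2.$$
Thus $f_t$ is bounded in $H^1$. Along a sequence $t\to0$ it converges, weakly in $H^1$ and strongly in $L^2$, to a nonzero $f\in H$ with $Q(f)\leq0$ and $\int_Mhf^2\geq0$. This $f$ minimizes $Q$ on $H$, so $\int_M\nabla f\cdot\nabla\varphi=\int_MVf\varphi$ for all $\varphi\in H$. The same identity holds for $\varphi=1$, and $H^1(M)=H\oplus\RR$. Hence $f\in E\setminus\{0\}$, which contradicts the choice of $h$.

\smallskip
\emph{Step 2. Construction of $u^N$.}

If $E=\{0\}$, Step 1 with $h=N-V$ shows that $V=N$ a.e., and we take $u^N=0$. Otherwise let $e=(e_1,\dots,e_\ell)$ be a basis of $E$. By Step 1, the convex set
$$\Big\{\Big(\int_Mh,\ \Big(-\int_Mhe_ie_j\Big)_{i,j}\Big):h\in K\Big\}\subset\RR\times\operatorname{Sym}_\ell(\RR)$$
does not meet the open convex cone formed by the pairs of a positive number and a positive definite matrix. So there is a nonzero linear form which is nonnegative on the cone and nonpositive on the set. It is given by a number $a\geq0$ and a positive semidefinite matrix $A$. With $u=A^{1/2}e$ we have $-\Delta u=Vu$ and
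\begin{equation}\label{multiplier}
\int_Mh\,(a-|u|^2)\leq0\qquad\text{for all }h\in K.
\end{equation}

If $a=0$, the choice $h=-V$ gives $Vu=0$. Then $u$ is harmonic, hence constant, hence zero because $\int_MV>0$. This forces $A=0$, a contradiction. So we may assume that $a=1$. Taking $h=(N-V)\mathbf 1_{\{|u|<1\}}$ and $h=-V\mathbf 1_{\{|u|>1\}}$ in \eqref{multiplier}, we obtain
$$V=N\ \text{ a.e. on }\{|u|<1\},\qquad V=0\ \text{ a.e. on }\{|u|>1\}.$$

On the open set $\{|u|>1\}$ the map $u$ is therefore harmonic, and $|u|^2$ is subharmonic. If $\max|u|>1$, the strong maximum principle shows that $|u|$ is constant on $M$. Then $V=0$ a.e., which is false. So $|u|\leq1$, and we take $u^N=u$.
\end{proof}

\begin{lemma}\label{gradient}
As $N\to\infty$, we have $\max_M|\nabla u^N|=o(\sqrt N)$.
\end{lemma}

\begin{proof}
Apply \eqref{green} to $u^N$. The Euclidean norm of $\nabla_xG\otimes\Delta u^N$ is $|\nabla_xG|\,|\Delta u^N|$, and $|\Delta u^N|\leq V_N$. So, with a constant that does not depend on $\ell$,
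$$|\nabla u^N(x)|\leq C\int_M\frac{V_N(y)}{d(x,y)}\,dA_g(y).$$
Fix $\varepsilon>0$, take $r$ from Proposition \ref{small}, and put $s=\sqrt{\varepsilon/N}$. We use $V_N\leq N$ on $B(x,s)$, Proposition \ref{small} on $B(x,r)\setminus B(x,s)$, and $\int_MV_N\leq\Lambda$ on the rest of $M$. For large $N$ this gives
$$|\nabla u^N(x)|\leq C\Big(Ns+\frac\varepsilon s+\frac\Lambda r\Big)=C\Big(2\sqrt{\varepsilon N}+\frac\Lambda r\Big).$$
Hence $\limsup_{N\to\infty}N^{-1/2}\max_M|\nabla u^N|\leq2C\sqrt\varepsilon$, and $\varepsilon$ is arbitrary.
\end{proof}

We come to the main point.

\begin{pro}\label{inactive}
There is $N_0$ such that, for all $N\geq N_0$,
$$|u^N|\equiv1\qquad\text{and}\qquad V_N=|\nabla u^N|^2\leq N/4\quad\text{a.e.}$$
\end{pro}

\begin{proof}
Write $u=u^N$ and $B_x=B(x,N^{-1/2})$. By Lemma \ref{gradient} and Proposition \ref{small}, and because $NA_g(B_x)\to\pi$ uniformly in $x$, for large $N$ we have
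$$|\nabla u(x)|<\frac{\sqrt N}2\qquad\text{and}\qquad\int_{B_x}V_N\leq1<NA_g(B_x)\qquad\text{for all }x\in M.$$
So $V_N$ is not equal to $N$ a.e.\ on $B_x$. By Lemma \ref{euler}, $B_x$ contains a point where $|u|=1$. The gradient bound then gives $|u(x)|\geq1/2$, for every $x\in M$.

Let $x_0$ be a minimum point of $|u|$, and suppose that $|u(x_0)|<1$. Near $x_0$ we have $-\Delta u=Nu$, so $u$ is smooth there and
$$0\leq\tfrac12\Delta|u|^2(x_0)=|\nabla u(x_0)|^2-N|u(x_0)|^2<\frac N4-\frac N4=0.$$
This is absurd, so $|u|\equiv1$. Finally, since $u\in W^{2,p}$, we have $0=\frac12\Delta|u|^2=|\nabla u|^2-V_N$ a.e.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{proofs}

For $N\geq N_0$, Proposition \ref{inactive} shows that $V_N$ is a competitor for $\Lambda_{N/4}$, so $\Lambda_{N/4}=\Lambda_N$. Hence $\Lambda_{N_0}=\Lambda_{4^kN_0}$ for all $k\geq1$, and Lemma \ref{exist} gives
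$$\Lambda_{N_0}=\Lambda.$$

Put $V=V_{N_0}$ and $u=u^{N_0}$, discarding the components that vanish identically. Then $V$ is admissible, $\int_MV=\Lambda$, and
\begin{equation}\label{harmonic}
|u|=1,\qquad V=|\nabla u|^2,\qquad-\Delta u=|\nabla u|^2u.
\end{equation}
We already know that $u\in C^{1,\alpha}$. If $u\in C^{k,\alpha}$ with $k\geq1$, then $\Delta u\in C^{k-1,\alpha}$, and Schauder theory gives $u\in C^{k+1,\alpha}$. So $u$ and $V$ are smooth. The map $u$ is not constant, since $\int_M|\nabla u|^2=\Lambda>0$.

It remains to describe the zeros of $V$. The next lemma is classical (see \cite{HW}). We prove it by the usual argument for the similarity principle.

\begin{lemma}\label{zeros}
Let $u$ be a smooth nonconstant solution of \eqref{harmonic} and let $p\in M$. In a conformal coordinate $z$ centered at $p$, we have $u_z=z^mv$ near $p$, with an integer $m\geq0$ and a smooth map $v$ such that $v(0)\neq0$.
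\end{lemma}

\begin{proof}
The equation reads $u_{z\bar z}=-|u_z|^2u$. Thus the column vector $w=u_z$ solves $w_{\bar z}=Bw$, where $B=-u\,\overline w^{\,T}$ is a smooth matrix function. On the disk $\{|z|\leq\delta\}$, the Cauchy transform
$$\mathcal Cf(z)=\frac1\pi\int_{|\zeta|<\delta}\frac{f(\zeta)}{z-\zeta}\,dA(\zeta)$$
is a right inverse of $\partial_{\bar z}$, and has norm at most $4\delta$ on continuous functions. For small $\delta$, the contraction principle therefore gives a continuous matrix function $P$ with $P=I+\mathcal C(BP)$ and $\|P-I\|\leq1/2$. It is invertible and solves $P_{\bar z}=BP$, so it is smooth in the open disk. Consequently $P^{-1}w$ is holomorphic.

It follows that either $w$ has the stated form, or $w$ vanishes identically near $p$. Each of these two alternatives holds on an open set of points $p$. Since $M$ is connected and $u$ is not constant, the first holds everywhere.
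\end{proof}

\subsection*{Proof of Theorem \ref{main1}}
Set $\mu=V/\Lambda$ and $\overline g=\mu g$. The function $\mu$ is smooth and has integral $1$. By Lemma \ref{zeros}, near each point
$$\overline g=\frac4\Lambda|u_z|^2|dz|^2=|z|^{2m}\,\frac{4|v|^2}\Lambda\,|dz|^2.$$
So the zeros of $\mu$ are conical and isolated, hence finite in number, and $\overline g\in[g]$. The admissibility of $V$ and \eqref{gap} give
\begin{equation}\label{chain}
\lambda_1(\overline g)=\Lambda\,\lambda_1(Vg)\geq\Lambda\geq\tilde\Lambda(M,[g])\geq\lambda_1(\overline g).
\end{equation}
Therefore equality holds throughout. \qed

\subsection*{Proof of Theorem \ref{main2}}
By \eqref{chain} we have $V=\lambda_1(\overline g)\mu$. So $-\Delta u_i=\lambda_1(\overline g)\,\mu\,u_i$, which means that the components of $u$ are first eigenfunctions of $\overline g$. By \eqref{harmonic}, $u$ is a smooth harmonic map into $\Sph^{\ell-1}$ with $|\nabla u|^2=\lambda_1(\overline g)\mu$. \qed

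\begin{remark}\label{conventions}
The supremum is the same if only smooth positive densities are allowed. Indeed, the Poincar\'e inequality gives a constant $C_V$ such that $\int_Mf^2\leq C_V\int_M|\nabla f|^2$ whenever $\int_MVf=0$. So for $t>0$ the smooth positive potential $(V+t)/(1+C_Vt)$ is admissible, and its integral tends to $\Lambda$ as $t\to0$.

One may also define $\lambda_1$ with test functions in $H^1(M)\cap L^2(\mu\,dA_g)$. This cannot increase $\lambda_1(\mu g)$ and does not change it for bounded $\mu$, so \eqref{gap} and \eqref{chain} remain valid.
\end{remark}

\section*{Appendix}

We recall the proof of Hersch's lemma. We may assume that $\nu$ is a probability measure. For $a\in\RR^3$ with $|a|<1$, the formula
$$T_a(y)=a+(1-|a|^2)\frac{y+a}{|y+a|^2}$$
defines a M\"obius transformation which maps $\Sph^2$ onto itself. If $a\to b\in\Sph^2$, then $T_a(y)\to b$ for every $y\in\Sph^2\setminus\{-b\}$. Since $\nu$ has no atoms, dominated convergence shows that $a\mapsto\int T_a\,d\nu$ extends continuously to the closed unit ball, and that the extension is the identity on the boundary. By Brouwer's theorem it vanishes at an interior point.

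\end{document}
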